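# PEIERLS BRACKETS: FROM LINEAR TO NONLINEAR FRICTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Peierls bracket is built from the response of a system to small disturbances, so it can be written down even when there is no action principle. For Langevin equations its Jacobi identity has so far rested on the linearity of the friction. The first part of this paper removes that restriction. If the random force is accompanied by a conjugate noise in the argument of the friction, Peierls' formula gives a Poisson bracket for smooth causal friction functionals with any nonlinearity and with finite or infinite memory. We also find a necessary and sufficient condition for a general coupling to the noise to admit such a bracket. In the second part we show that the doubling of the noise is optimal. In $n$ dimensions, every nonlinear isotropic drag coupled instantaneously to Ohmic noise needs $2n$ noise components, $n$ of positive and $n$ of negative energy, and this many suffice. Local noise of positive energy allows only those instantaneous friction laws which are affine in the velocity. Finally, for a class of nonlinear memory frictions we solve the quantum Langevin equation non-perturbatively. Its commutators obey Peierls' formula exactly and tend to our bracket as $\hbar\to0$.

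## 1. Introduction

A system with friction has in general no Hamiltonian description in terms of its own coordinates and momenta. It does, however, respond in a definite way to an applied force, and Peierls [1] showed that for conservative systems this response determines the Poisson bracket (see also Refs. [2,3]). Bimonte, Esposito, Marmo and Stornaiolo [4] carried the idea over to the Langevin equation

$$-S'(q)+K(q)=F, \tag{1}$$

where $S$ is an action, $F$ is a random force, and the friction $K$ is a *linear* functional of the past trajectory. By a heuristic argument they obtained a Poisson bracket on the space of all trajectories, which reproduces the commutators of the oscillator bath of Ref. [5]. In Ref. [6] they concluded that the Jacobi identity holds only when the antisymmetric part of the linearized equation is independent of the trajectory. This excludes even a cubic drag.

Other approaches reach some nonlinear systems. Sharapov's bracket [7] applies to non-Lagrangian equations, but needs a Lagrange anchor as further input. Oscillators coupled to functions of the coordinates [8] yield one particular family of nonlinear frictions. For Markovian dynamics more is known. Gough [9] has described diffusions which preserve Poisson brackets when driven by conjugate pairs of noises, and there are realizability conditions for quantum stochastic equations [10]. Chia, Mok, Kwek and Noh [11] have found a Lindblad generator for every polynomial vector field in the plane. None of these works gives a Peierls bracket for a general nonlinear friction with memory.

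We obtain one by letting the noise enter in a second place:

$$-S'(q)+K(y)=F,\qquad y=q+\eta, \tag{2}$$

$$\{F_i(t),\eta^j(s)\}=\delta_i^j\,\delta(t-s),\qquad \{F,F\}=\{\eta,\eta\}=0. \tag{3}$$

Equation (1) is the case $\eta=0$. The form (2) is borrowed from the theory of continuous measurement [12–16], where $y$ is the record, $\eta$ its imprecision, $F$ the back-action and $K(y)$ a feedback force. Feedback has also been used to model nonlinear friction in master equations [17]. What we add is the Peierls bracket for Eq. (2) and its Jacobi identity (Sec. 2), the criterion for general couplings (Sec. 3), the optimality of the construction (Sec. 4), and its relation to the quantum commutators (Sec. 5).

We first fix the framework. Let $\mathcal E$ be the space of smooth vector-valued functions of $t\in\mathbf R$. Let $\mathcal E^-$ and $\mathcal E^+$ consist of those which vanish at early and at late times respectively, and put $\mathcal D=\mathcal E^-\cap\mathcal E^+$. We write $\langle a,b\rangle=\int a\cdot b\,dt$. A superscript $T$ denotes the transpose, a prime on a functional its derivative, and $\delta_Y$ the derivative in the direction $Y$.

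A family of functions is called smooth if it is jointly smooth in $t$ and in its finitely many parameters, with the support conditions holding locally uniformly in the parameters. A map is smooth if it takes smooth families to smooth families. The chain rule and the symmetry of higher derivatives hold for such maps [18].

The action is $S=\int\mathcal L(t,q,\dot q)\,dt$, with $q\in\mathbf R^n$. The Lagrangian is smooth, and its Hessian $M$ in the velocities $v=\dot q$ is invertible. The friction is a smooth map $K:y_*+\mathcal E^-\to\mathcal E$, where $y_*$ is a fixed reference history. We assume that its derivative has the form

$$(K'(y)h)(t)=\int_{[0,\infty)}\big[c_0(y;t,\tau)\,h(t-\tau)+c_1(y;t,\tau)\,\dot h(t-\tau)\big]\,d\nu(\tau). \tag{4}$$

Here $\nu$ is a locally finite positive measure. The matrices $c_j$ are measurable in $\tau$, and smooth in $t$ and in the parameters of any smooth family of $y$'s. They and all these derivatives are locally bounded.

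This class contains every smooth instantaneous law $k(t,y,\dot y)$, laws with delays, and smooth nonlinear functions of memory integrals. With $y_*=0$ it contains the friction $\int_0^\infty\mu(\tau)\dot y(t-\tau)\,d\tau$ of Ref. [4], for any bounded measurable $\mu$. If $\nu$ has compact support we speak of *finite memory*, and $y$ may then be allowed to range over all of $\mathcal E$.

Every pair $(q,y)$ in $\mathcal P=\mathcal E\times(y_*+\mathcal E^-)$ solves Eq. (2) for exactly one noise $(F,\eta)$. Thus $\mathcal P$ is the space of all motions. Small disturbances at fixed noise are governed by

$$L=-S''(q)+K'(y). \tag{5}$$

Suppose that $f$ vanishes for $t\le t_0$. Since $M$ is invertible, one integration turns $Lh=f$, $h\in\mathcal E^-$, into a Volterra equation for $(h,\dot h)$. On a bounded interval the $j$-th term of its Picard series is $O(C^j(t-t_0)^j/j!)$. Hence there is a unique solution $h=G^-f$, and it vanishes for $t\le t_0$. The equation itself shows that $h$ is smooth in $t$. Its derivatives with respect to parameters obey Volterra equations of the same type, so that it depends smoothly on $(q,y,f)$.

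The operator $K'^T$ has the form (4) with time reversed. Therefore $L^T$ has in the same way an inverse $G^+$ on $\mathcal E^+$. From $\langle u,Lh\rangle=\langle L^Tu,h\rangle$, valid for $u\in\mathcal E^+$ and $h\in\mathcal E^-$, and from $LG^-=1$, we get

$$\langle u,G^-h\rangle=\langle G^+u,h\rangle,\qquad \delta G^-=-G^-(\delta L)\,G^-. \tag{6}$$

An *observable* is a smooth function $A$ on $\mathcal P$ such that

$$\delta A=\langle a,\delta q\rangle+\langle\alpha,\delta y\rangle, \tag{7}$$

where $a\in\mathcal D$ and $\alpha\in\mathcal E^+$ depend smoothly on $(q,y)$. The gradients of $B$ are likewise called $b$ and $\beta$. We put

$$r_A=G^-a,\qquad u_A=G^+(a+\alpha).$$

Add $\epsilon A$ to the action, treating $y$ as an external field in the variation. This produces the force $\epsilon a$. At fixed noise, both $q$ and $y$ then move by $\epsilon r_A$ to first order, and $B$ changes by $\epsilon D_AB$, where

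$$D_AB=\langle b+\beta,r_A\rangle=\langle u_B,a\rangle. \tag{8}$$

The bracket is given by Peierls' prescription,

$$\{A,B\}=D_AB-D_BA=\langle u_B,a\rangle-\langle u_A,b\rangle. \tag{9}$$

In terms of kernels it reads

$$\{q,q\}=G^+-G^-,\qquad\{q,y\}=G^+,\qquad\{y,y\}=0. \tag{10}$$

## 2. Mathematical properties of the bracket

The main result is the following.

*For every friction functional of the class (4), formula (9) is a Poisson bracket on the algebra of observables. The noises have the brackets (3), and the equal-time brackets of coordinates and momenta are those of Eq. (17) below.*

Bilinearity, antisymmetry and the Leibniz rule can be read off from (9). For the remaining properties we write, by (6),

$$\{A,B\}=\delta_{X_B}A,\qquad X_B=(u_B,0)-(r_B,r_B). \tag{11}$$

The $y$-component of $X_B$ is purely retarded. Hence $X_B$ is tangent to $\mathcal P$, and an infinite memory raises no question of convergence.

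On differentiating (9) along $Y=(Y_q,Y_y)$ and using (6), we find

$$\delta_Y\{A,B\}=A''(X_B,Y)-B''(X_A,Y)+\langle u_A,(\delta_YL)r_B\rangle-\langle u_B,(\delta_YL)r_A\rangle, \tag{12}$$

where

$$\langle u,(\delta_YL)r\rangle=-S'''(u,r,Y_q)+\langle u,K''(r,Y_y)\rangle .$$

The form $S'''$ is local. It is therefore well defined and totally symmetric whenever one argument lies in $\mathcal E^+$ and another in $\mathcal E^-$.

Equation (12) shows that $\{A,B\}$ is again an observable. Indeed, the term $A''(X_B,Y)$ has gradients $\delta_{X_B}a\in\mathcal D$ and $\delta_{X_B}\alpha\in\mathcal E^+$. The third term has $q$-gradient $-S'''(u_A,r_B,\cdot)\in\mathcal D$ and $y$-gradient $(\delta_{r_B}K')^Tu_A\in\mathcal E^+$. All of these depend smoothly on $(q,y)$, and the other two terms are of the same kind.

To prove the Jacobi identity, put $Y=X_C$ in (12) and sum over cyclic permutations. The second derivatives of $A$, $B$ and $C$ cancel in pairs, because they are symmetric. Define

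$$
\begin{aligned}
\Theta(A;B,C)&=-S'''(u_A,r_B,r_C)+\langle u_A,K''(r_B,r_C)\rangle,\\
\Lambda(A;B,C)&=S'''(r_A,u_B,u_C).
\end{aligned}\tag{13}
$$

Both quantities are symmetric in their last two arguments. By (11),

$$\langle u_A,(\delta_{X_C}L)r_B\rangle=-\Lambda(B;C,A)-\Theta(A;B,C),$$

and hence

$$\sum_{\rm cyc}\{\{A,B\},C\}=\sum_{\rm cyc}\big[\Lambda(A;B,C)-\Lambda(B;C,A)+\Theta(B;C,A)-\Theta(A;B,C)\big]=0. \tag{14}$$

The friction has entered only through $K''(r_B,r_C)=K''(r_C,r_B)$, which holds for every smooth map. Had $K$ been evaluated on $q$, the advanced part of $X_C$ would also have acted on it, and the terms so produced do not cancel in general.

We turn to the noises. For $f\in\mathcal D$, the observable $\langle f,F\rangle$ has $a=-S''f$ and $a+\alpha=L^Tf$, so that $u=f$. The observable $\langle f,\eta\rangle$ has $a=-f$ and $\alpha=f$, so that $u=0$. Insertion into (9) gives (3), since $S''$ is symmetric.

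The equal-time brackets of $q$ and $p=\mathcal L_v$ are defined as limits. Let $\rho\ge0$ be smooth, of unit integral, and supported within a distance $\epsilon$ of $t_0$. Take

$$A=\int\rho\,(a_1\cdot q+a_2\cdot p)\,dt$$

with constant vectors $a_1,a_2$, and define $B$ likewise with $b_1,b_2$. Let $\Gamma=\nu(\{0\})\,c_1(y;t_0,0)$ be the instantaneous friction coefficient. In terms of $r=r_A$ and $\pi=M(\dot r+\rho a_2)+\mathcal L_{vq}r$, the equation $Lr=a$ becomes

$$\dot r=-\rho\,a_2+\dots,\qquad\dot\pi=\rho\,(a_1+\Gamma a_2)+\dots \tag{15}$$

The omitted terms are of two kinds. Some are bounded by a constant times $\sup_{s\le t}(|r(s)|+|\pi(s)|)$. The rest have an $L^1$ norm of order $\epsilon+\nu((0,2\epsilon])$ on $|t-t_0|\le\epsilon$.

By Gronwall's inequality, on this interval

$$(r,\pi)=(-a_2,\;a_1+\Gamma a_2)\int_{-\infty}^t\rho\,ds+o(1)$$

uniformly as $\epsilon\to0$. The change of $p$ is $\pi-\rho Ma_2$, and therefore

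$$D_AB=\tfrac12\big(b_2\cdot a_1-b_1\cdot a_2+b_2\cdot\Gamma a_2\big)-\int\rho^2\,b_2\cdot Ma_2\,dt+o(1). \tag{16}$$

The integral is symmetric in $A$ and $B$, so it drops out of (9). In the limit,

$$\{q^i,q^j\}=0,\qquad\{q^i,p_j\}=\delta^i_j,\qquad\{p_i,p_j\}=\tfrac12(\Gamma_{ji}-\Gamma_{ij}). \tag{17}$$

These brackets are canonical when $\Gamma$ is symmetric. This is the case for a bounded memory function, where $\Gamma=0$, and for any law derived from a Rayleigh dissipation function. An antisymmetric part of $\Gamma$ acts as a magnetic field, and (17) then gives the usual bracket of kinetic momenta.

If $K=\kappa$ is linear, $G^\pm$ do not depend on $y$. The functionals of $q$ alone then form a Poisson subalgebra, which is the algebra of Ref. [4], with the overall sign fixed by (17). The random force of that paper is $F-\kappa\eta$, whose bracket with itself is $\kappa-\kappa^T$. For nonlinear $K$, the first bracket in (10), evaluated at $\eta=0$, is still the commutator function of Eq. (1). However, $\eta$ may be set to zero only after all brackets have been taken.

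## 3. The most general coupling to the noise

To see how much freedom there is in the construction, consider any equation

$$E(q,\xi)\equiv-S'(q)+\Phi(q,\xi)=J. \tag{18}$$

Here $\xi$ is a noise with $m$ components, and $J$ is a prescribed applied force, of the kind needed to measure a response. Since $J$ is arbitrary, every pair $(q,\xi)\in\mathcal E\times\mathcal E$ can occur.

We assume that $\Phi$ is smooth and that its two partial derivatives have the form (4) with finite memory. In the derivative with respect to $\xi$, any finite number of time derivatives of $h$ is allowed. Put $L=\partial E/\partial q$ and $N=\partial E/\partial\xi$, and define $G^\pm$ as before. Observables now have gradients $a,\alpha\in\mathcal D$ with respect to $q,\xi$.

Let $P$ be a fixed antisymmetric operator, continuous on $\mathcal E$ and of finite range in time, for instance a differential operator. We call the pair $(\Phi,P)$ *consistent* if there is a Poisson bracket, bilinear in the gradients, such that $\{q,q\}=G^+-G^-$, $\{\xi,\xi\}=P$, and $E$ has zero bracket with every observable. The last condition is what allows Eq. (18) to be imposed.

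*The pair $(\Phi,P)$ is consistent if and only if, for all $(q,\xi)$,*

$$\Delta\equiv L-L^T-NPN^T=0. \tag{19}$$

Suppose first that the pair is consistent. The conditions $\{E,\xi\}=0$ and $\{q,E\}=0$ read

$$L\{q,\xi\}=-NP,\qquad \{q,q\}L^T=-\{q,\xi\}N^T.$$

Together they give $L(G^+-G^-)L^T=NPN^T$. Between test functions the left-hand side equals $L-L^T$, and (19) follows.

For the converse, put $u_A=G^+a$ and define

$$\{A,B\}=\langle u_B,a+NP\alpha\rangle-\langle u_A,b+NP\beta\rangle+\langle\alpha,P\beta\rangle. \tag{20}$$

This has the required values of $\{q,q\}$ and $\{\xi,\xi\}$. It equals $\delta_{X_B}A$, where $X_B=Z_B+W_B$ and

$$Z_B=(u_B,\,-PN^Tu_B),\qquad W_B=\big(-G^-(b+NP\beta),\,P\beta\big). \tag{21}$$

Since $b=L^Tu_B$, we have $\delta_{X_B}E=\Delta u_B$. Thus (19) makes all brackets of $E$ vanish.

By (6), the counterpart of (12) is

$$\delta_Y\{A,B\}=A''(X_B,Y)-B''(X_A,Y)+\langle u_B,E''(W_A,Y)\rangle-\langle u_A,E''(W_B,Y)\rangle. \tag{22}$$

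The vector $W_A$ vanishes at early times, and by causality so does $E''(W_A,Y)$, whatever $Y$ is. All pairings therefore extend over bounded intervals. Because the memory is finite, $\{A,B\}$ is again an observable.

Now put $Y=Z_C+W_C$ and sum cyclically. The second derivatives of the observables cancel as before, and the terms with two $W$'s cancel by the symmetry of $E''$. To identify what is left, differentiate the definition of $\Delta$ and use $P^T=-P$:

$$\langle u_B,(\delta_{W_A}\Delta)u_C\rangle=\langle u_B,E''(W_A,Z_C)\rangle-\langle u_C,E''(W_A,Z_B)\rangle. \tag{23}$$

We arrive at the identity

$$\sum_{\rm cyc}\{\{A,B\},C\}=\sum_{\rm cyc}\langle u_B,(\delta_{W_A}\Delta)\,u_C\rangle, \tag{24}$$

valid for every $\Phi$ and $P$. Its right-hand side vanishes when (19) holds, which completes the proof.

Without noise, (19) is the Helmholtz condition for the existence of an action. For additive noise, $N=-1$, it says that $L-L^T$ equals the constant $P$, in agreement with Ref. [6]. For Eq. (2) with finite memory we have $N=(-1,K')$, and (3) gives $NPN^T=K'-K'^T$, so that (19) holds identically.

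## 4. The least amount of noise

Equation (2) uses twice as many noises as Eq. (1). We now show that this cannot be avoided within a natural class of couplings.

Let $k(t,q,v)$ be an instantaneous friction law. We consider all couplings $\Phi(t,q,v,\xi)$ which are smooth for all values of their arguments and reduce to $k$ at $\xi=0$. For the noise we take

$$P=P_0+2g\,\frac d{dt}, \tag{25}$$

where $P_0$ is a constant antisymmetric matrix and $g$ a constant symmetric one. The usual Ohmic bath has $P_0=0$ and $g>0$. Let $m_+$ and $m_-$ be the numbers of positive and negative eigenvalues of $g$.

Let $d(k)$ be the largest dimension of a subspace on which the Hessian $\partial_v^2(u\cdot k)$ is positive definite, the maximum being taken over all $u\in\mathbf R^n$ and all $(t,q,v)$. It vanishes exactly when $k$ is affine in $v$.

*Every consistent coupling of this class satisfies*

$$m_+\ge d(k),\qquad m_-\ge d(k). \tag{26}$$

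*For every $k$ there is one with $m_+=m_-=n$. For an isotropic drag $k=\gamma(|v|^2)\,v$, with $\gamma$ smooth and not constant on $[0,\infty)$, one has $d(k)=n$, and the least possible number of noise components is exactly $2n$.*

We begin with the lower bound. With $e=\Phi_\xi$, an $n\times m$ matrix, the operator (19) is

$$\Delta=\big(\Phi_v+\Phi_v^T-2ege^T\big)\frac d{dt}+\dot\Phi_v^T-2eg\dot e^T+\Phi_q-\Phi_q^T-eP_0e^T, \tag{27}$$

where the dots are total time derivatives. Fix $t$, $q$ and a vector $u$, and put $\phi(v,\xi)=u\cdot\Phi$ and $H=\phi_{\xi\xi}$. The vanishing of the first-order part of (27) gives the Hamilton–Jacobi equation

$$u\cdot\phi_v=\phi_\xi\cdot g\,\phi_\xi . \tag{28}$$

In the part of order zero, $\dot v$ and $\dot\xi$ can be assigned at will, so their coefficients vanish. This gives $\phi_{vv}=2eg\,\phi_{\xi v}$ and $\phi_{v\xi}=2egH$, whence

$$\phi_{vv}=4\,eg\,H\,ge^T. \tag{29}$$

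We now follow the characteristics of (28), by the argument familiar from shock formation and from the cylinder theorem of Ref. [19]. Let $\mathcal Z=u\cdot\partial_v-2(g\phi_\xi)\cdot\partial_\xi$. Differentiating (28) once and twice with respect to $\xi$ yields

$$\mathcal Z\phi_\xi=0,\qquad\mathcal ZH=2HgH. \tag{30}$$

By the first equation, the integral curves of $\mathcal Z$ are straight lines traversed at constant speed. They therefore exist for all values of their parameter $s$.

Along such a line, the matrix $Q(s)=H(s)\,(1-2sgH(0))-H(0)$ obeys $dQ/ds=2HgQ$ and $Q(0)=0$, so it vanishes. If $(1-2sgH(0))x=0$, it follows that $H(0)x=0$, and hence $x=0$. Thus, at every point, $1-2sgH$ is invertible for all real $s$.

Let $g_1$ and $H_1$ be the restrictions of the forms $g$ and $H$ to the range of $g$. The matrix $1-2sgH$ is block triangular, with diagonal blocks $1-2sg_1H_1$ and $1$. Hence the symmetric matrix $g_1^{-1}-2sH_1$ is never singular, and it has the signature $(m_+,m_-)$ for all $s$.

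If $\phi_{vv}$ is positive definite on a subspace of dimension $d$, then by (29) so is $H_1$ on a subspace of the same dimension. There $g_1^{-1}-2sH_1$ is negative definite for large positive $s$, and positive definite for large negative $s$. Taking $\xi=0$ proves (26).

For the upper bound take $\xi=(F,\eta,\zeta)$ and

$$\Phi=k(t,q+\eta,v+\zeta)-F.$$

Give $F$ and $\eta$ the brackets (3), and give $\zeta$ the brackets of $\dot\eta$, namely $P_{F\zeta}=P_{\zeta F}=-d/dt$. Then

$$NPN^T=k_q-k_q^T+k_v\frac d{dt}+\frac d{dt}\circ k_v^T=L-L^T .$$

The only non-zero blocks of $g$ are $g_{F\zeta}=g_{\zeta F}=-\frac12$, so that $m_+=m_-=n$. If $k$ does not depend on $q$, the variable $\eta$ can be omitted, and $2n$ components remain.

For the isotropic drag, take a unit vector $u$ and $v=\sigma u$ with $\sigma>0$. Put $\chi(\sigma)=2\sigma^3\gamma'(\sigma^2)$. The Hessian of $u\cdot k$ has the eigenvalue $\chi'/\sigma$ along $u$, and $\chi/\sigma^2$ on the orthogonal complement. Since $\chi(0)=0$ and $\chi$ is not identically zero, $\chi\chi'>0$ somewhere. At that velocity the Hessian of either $u\cdot k$ or $-u\cdot k$ is positive definite. Hence $d(k)=n$, and the statement is proved.

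The negative eigenvalues have a physical meaning. A noise produced by ordinary oscillators has a bracket of the form $-\sum_jc_j^2\sin\omega_j(t-s)$, with $\omega_j>0$ [5]. Its Fourier transform, multiplied by $-i\omega$, is non-negative. Accordingly, we say that a differential operator $P(d/dt)$ with constant coefficients has *positive energy* if $-i\omega P(i\omega)\ge0$ for all real $\omega$. For (25) this means $P_0=0$ and $g\ge0$. The obstruction persists for operators of every order.

*Let $P$ have positive energy, and let $\Phi$ be a smooth function of $t$, $q$, $v$, $\xi$ and finitely many time derivatives of $\xi$. If $(\Phi,P)$ is consistent, the friction law at zero noise is affine in $v$. For $P=2\,d/dt$ the consistent couplings are precisely*

$$\Phi_i=\frac{\partial\varphi}{\partial q^i}\cdot\Big(\frac{d\varphi}{dt}-\xi\Big),\qquad\varphi=\varphi(t,q)\in\mathbf R^m, \tag{31}$$

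*up to the Euler–Lagrange expression of a Lagrangian affine in $v$.*

Consider first $P=2\,d/dt$, and write $N=\sum_{j\le r}e_j\,(d/dt)^j$. If $r\ge1$, the coefficient of $(d/dt)^{2r+1}$ in $\Delta$ is $\pm2e_re_r^T$, so that $e_r=0$. Hence no derivative of $\xi$ occurs in $\Phi$, and the previous proof applies with $g=1$.

The symmetric matrix $H$ can then have no non-zero eigenvalue, so $H=0$. It follows that $\phi_{v\xi}=0$ and $\phi_{vv}=0$. Thus $\Phi$ is affine in $(v,\xi)$, and $\Phi_v$ and $e$ depend only on $(t,q)$. The terms of (27) which are linear in $\xi$ give $\partial_je_{ia}=\partial_ie_{ja}$. Therefore $e=-\varphi_q^T$ for some $\varphi$.

The coupling (31) satisfies (19). Indeed, its derivative with respect to the path $q$ is $\varphi_q^T\,\frac d{dt}\circ\varphi_q$ plus a symmetric matrix. Its difference $\Psi$ from $\Phi$ is then independent of $\xi$, is affine in $v$, and has a symmetric linearization. It is therefore the variational derivative of $\int dt\int_0^1q\cdot\Psi(t,\lambda q,\lambda\dot q)\,d\lambda$. Conversely, a variational term does not affect (19).

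For a general $P$, positivity at small $\omega$ of both signs forces $P(0)=0$. Hence $P(\lambda)=2\lambda\,\Pi(\lambda)$, where $\Pi$ is a real matrix polynomial with $\Pi(i\omega)\ge0$. We use the theorem that a matrix polynomial which is positive semidefinite on the real line is there the product of a matrix polynomial with its adjoint [20]. Write the factor as $\Sigma_1(i\omega)+i\Sigma_2(i\omega)$, with real polynomials $\Sigma_j$. Then

$$\Pi(\lambda)=\Sigma(\lambda)\,\Sigma(-\lambda)^T,\qquad\Sigma=(\Sigma_1,\Sigma_2).$$

The substitution $\xi=\Sigma(d/dt)\,\tilde\xi$ replaces $N$ by $N\Sigma$. It thus gives a coupling which satisfies (19) with $P=2\,d/dt$, and which has the same friction law. That law is affine in $v$ by the first part of the proof.

Equation (31) is the coupling of Caldeira and Leggett [8], here shown to be the only possible one without any model of the bath. In particular, let $\gamma_{ij}(q)$ be a Riemannian metric on $\mathbf R^n$. The friction $\gamma_{ij}\dot q^j$ admits a consistent local coupling to $m$ Ohmic noises of positive energy exactly when this metric has an isometric immersion $\varphi$ in $\mathbf R^m$. By Nash's theorem [21], some finite $m$ always suffices.

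## 5. Quantum systems with nonlinear friction

Replacing brackets by commutators does not by itself define a nonlinear quantum theory, since the operators must be shown to exist. The relation $\{y,y\}=0$ makes this possible: the friction is a function of commuting quantities, as in the theory of quantum feedback [13–15].

We work on $0\le t\le T$ with

$$
\begin{gathered}
\mathcal L=\tfrac12\dot q\cdot M\dot q-\tfrac12q\cdot\Omega q-V(t,q),\\
K(y)(t)=k(t,w(t)),\qquad w(t)=\int_0^t\mu(t,s)\,y(s)\,ds.
\end{gathered}\tag{32}
$$

The matrices $M$ and $\Omega$ are constant and symmetric. The potential $V$ is smooth, and bounded together with its first two $q$-derivatives. The function $k$ is smooth, with bounded $w$-derivative. The rectangular matrix $\mu$ is smooth and vanishes for $s\le0$, so that $w$ may contain smeared positions and smeared velocities. No smallness is assumed.

The initial data and the noises are represented on a Fock space, with non-zero commutators

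$$[q^i(0),p_j(0)]=i\hbar\,\delta^i_j,\qquad[F_i(t),\eta^j(s)]=i\hbar\,\delta_i^j\,\delta(t-s). \tag{33}$$

The noises are smeared with square-integrable functions. Each of these operators is a given smooth classical value plus $\sqrt\hbar$ times a field operator independent of $\hbar$. The vacuum $\Psi_0$ is then a coherent state.

Let $R$ solve $M\ddot R+\Omega R=0$, with $R(0)=0$ and $\dot R(0)=M^{-1}$. It is a symmetric matrix, odd in $t$. Put $z=(q,p,w)$, and let $z_0(t)$ be the solution for $V=k=0$, which is linear in the operators (33). The integral form of Eq. (2) is

$$z(t)=z_0(t)-\int_0^t\mathcal R(t,s)\big[\nabla V(s,q(s))+k(s,w(s))\big]\,ds, \tag{34}$$

where $\mathcal R(t,s)$ has the three blocks $R(t-s)$, $M\dot R(t-s)$ and $\int_s^t\mu(t,\tau)R(\tau-s)\,d\tau$.

*There are self-adjoint operators $z(t)$ which satisfy (34) on every finite-particle vector. The operators $q(t)$ and $p(t)$ obey the canonical commutation relations in Weyl form, and commute with $w(s)$ for $s\le t$. The $w$'s commute among themselves. Peierls' formula holds exactly, in the form (38), and the commutators have the classical limit (39).*

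Put $y_0=q_0+\eta$. From (33),

$$[q_0(t),q_0(s)]=-i\hbar R(t-s),\qquad[q_0(t),\eta(s)]=i\hbar\,\theta(t-s)R(t-s).$$

Hence $y_0(s)$ commutes with $q_0(t)$ and $p_0(t)$ for $s<t$, and with $y_0(t)$ for all $t$. It follows that, for $s\le t$,

$$[z_0(t),w_0(s)]=0,\qquad[z_0(t),q_0(s)]=-i\hbar\,\mathcal R(t,s). \tag{35}$$

These relations hold in Weyl form, since the operators are linear fields. Moreover, $q_0(t)$ and $p_0(t)$ are canonical, because the $F$'s commute with one another.

We first include the friction. Let $\mathcal C_t$ be the commutative von Neumann algebra generated by the $w_0(s)$ with $s\le t$. In any coherent state $w_0$ is a Gaussian process with mean square increments $O(|t-s|)$, and such states are total. By Kolmogorov's criterion, the $w_0(t)$ can thus be diagonalized together as multiplication by a process with continuous paths.

For $V=0$, the $w$-component of (34) is a closed Volterra equation with Lipschitz nonlinearity. We solve it path by path. Its solution $w_1(t)$ is affiliated with $\mathcal C_t$, and Gronwall's inequality gives

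$$|w_1(t)|\le|w_0(t)|+C\Big(1+\int_0^t|w_0|\,ds\Big).$$

We then define

$$z_1(t)=z_0(t)-\int_0^t\mathcal R(t,s)\,k(s,w_1(s))\,ds. \tag{36}$$

By (35) the two terms commute strongly, so each component of (36) has a self-adjoint closure. These operators obey the same Weyl relations as $z_0(t)$ and commute with $\mathcal C_t$. Their exponentials are strongly continuous in $t$.

Next we include the potential. The operator $V(t,q_1(t))$ is bounded and strongly continuous in $t$. The Dyson series therefore gives a unitary solution of $i\hbar\dot U=V(t,q_1(t))\,U$ with $U(0)=1$. Put

$$z(t)=U(t)^*z_1(t)\,U(t).$$

For $s\le t$ the operator $U(t)U(s)^*$ commutes with $\mathcal C_s$, so that $w(s)=U(t)^*w_1(s)U(t)$. The stated commutation relations follow.

To verify (34), let $\ell$ be a component of $z_0(t)$, and $\mathcal R_\ell$ the corresponding row of $\mathcal R$. By (35) and (36), conjugation with $e^{i\lambda\ell}$ shifts $q_1(s)$ by $\lambda\hbar\,\mathcal R_\ell(t,s)$ for $s\le t$. Thus $e^{i\lambda\ell}U(t)e^{-i\lambda\ell}$ is the Dyson series of the shifted potential, and it is differentiable in norm with respect to $\lambda$. Consequently $U(t)$ preserves the domain of $\ell$, and Duhamel's formula gives

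$$U(t)^*z_0(t)\,U(t)=z_0(t)-\int_0^t\mathcal R(t,s)\,\nabla V(s,q(s))\,ds. \tag{37}$$

Let $\Psi$ be a finite-particle vector. By (37), $\|w_0(s)U(t)\Psi\|=\|w_0(s)U(s)\Psi\|$ is bounded for $s\le t\le T$. In view of the bound on $w_1$, the vector $U(t)\Psi$ lies in the domain of both terms of (36). Conjugation of (36) with $U(t)$ now yields (34) on $\Psi$, and shows that $\|z(t)\Psi\|$ is bounded in $t$.

For Peierls' formula, take $A=\int_0^TV_A(t,q(t))\,dt$ and $B=\int_0^TV_B(t,q(t))\,dt$, with $V_A$ and $V_B$ in the same class as $V$. Adding $\epsilon A$ to the action replaces $V$ by $V-\epsilon V_A$, and leaves $z_1$ unchanged. By Duhamel's formula, the derivative of $B$ at $\epsilon=0$ is

$$D_AB=\frac1{i\hbar}\iint_{s<t}\big[V_A(s,q(s)),\,V_B(t,q(t))\big]\,ds\,dt .$$

The quantity $-D_BA$ is the same integral over $s>t$. Hence, for every $\hbar$,

$$[A,B]=i\hbar\,(D_AB-D_BA). \tag{38}$$

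It remains to take the classical limit, which we do in the manner of Hepp [22]. Let now $A=\langle a,q\rangle$ and $B=\langle b,q\rangle$, with test functions supported in $(0,T)$. We claim that

$$\lim_{\hbar\to0}\frac1{i\hbar}\big[(A\Psi_0,B\Psi_0)-(B\Psi_0,A\Psi_0)\big]=\{A,B\}, \tag{39}$$

where the bracket (9) is evaluated on the classical motion with the given data.

Put $x=(q,w)$ and $f(s,x)=\nabla V+k$, and let $\bar x$ be the classical solution. The components of $x(s)$ commute, so that

$$f(s,x)-f(s,\bar x)=I_\hbar(s)\,(x-\bar x),\qquad I_\hbar(s)=\int_0^1f_x\big(s,\bar x+\lambda(x-\bar x)\big)\,d\lambda .$$

The operators $I_\hbar(s)$ are bounded uniformly in $s$ and $\hbar$. For a finite-particle vector $\Psi$, Eq. (34) shows that $\psi_\hbar(t)=\hbar^{-1/2}(x(t)-\bar x(t))\Psi$ obeys

$$\psi_\hbar(t)=\psi^{(0)}(t)-\int_0^t\mathcal R_x(t,s)\,I_\hbar(s)\,\psi_\hbar(s)\,ds. \tag{40}$$

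Here $\mathcal R_x$ consists of the first and third blocks of $\mathcal R$, and $\psi^{(0)}$ does not depend on $\hbar$.

By Gronwall's inequality $\psi_\hbar$ is bounded uniformly in $\hbar$. The spectral measure of $x(s)$ in each such $\Psi$ therefore concentrates at $\bar x(s)$, and $I_\hbar(s)$ tends strongly to $f_x(s,\bar x(s))$. Dominated convergence in the Picard series of (40) then gives $\psi_\hbar(t)\to\delta x(t)\Psi$. The linear field $\delta x$ is obtained by solving $L\,\delta q=\delta F-K'\delta\eta$, with data which obey (33) for $\hbar=1$.

Since $a=L^Tu_A$, integration by parts on $[0,T]$ gives

$$\langle a,\delta q\rangle=u_A(0)\cdot\delta p(0)-M\dot u_A(0)\cdot\delta q(0)+\int_0^T\big(u_A\cdot\delta F-K'^Tu_A\cdot\delta\eta\big)\,dt. \tag{41}$$

The limit in (39) is $-i$ times the commutator of two such expressions. It therefore equals

$$
\begin{aligned}
&\big(u_A\cdot M\dot u_B-u_B\cdot M\dot u_A\big)(0)+\int_0^T\big(u_B\cdot K'^Tu_A-u_A\cdot K'^Tu_B\big)\,dt\\
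&\qquad=\int_0^T\big(u_B\cdot L^Tu_A-u_A\cdot L^Tu_B\big)\,dt=\langle u_B,a\rangle-\langle u_A,b\rangle ,
\end{aligned}
$$

which is the bracket (9).

## 6. Concluding remarks

The restriction to linear friction in Refs. [4,6] comes from the assumption that the noise is purely additive. Once the random force is given a conjugate partner, Peierls' prescription yields a Poisson bracket for every friction of the class (4), and the earlier bracket is recovered as a subalgebra. For finite memory, the single condition (19) decides which other couplings to a noise with fixed bracket are possible. The classical results make no assumption on the statistics of the noise.

The lower bounds of Sec. 4 concern exact instantaneous laws, with local couplings defined for all velocities and noises. The last hypothesis cannot be dropped. For example, with $n=m=g=1$ the nonlinear coupling $\Phi=(1+\xi)^2/[4(1-v)]$ satisfies (19), but it is singular at $v=1$. Nor do the bounds prevent a bath of positive energy from producing a nonlinear drag approximately, or through a coupling with memory. We have not determined which nonlinear memory frictions admit noise of positive energy, or which of them possess a state of thermal equilibrium.

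The quantum construction is less general than the classical one. It requires a bounded anharmonic potential and a Lipschitz friction which acts on a smeared record. An instantaneous nonlinear law would involve products of the singular field $\dot\eta$ at one time, and is not covered by Sec. 5.
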